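# Hypersurfaces of Calabi–Yau threefolds without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Salamon proved that every real analytic hypo structure on a 5-manifold is induced by an embedding in a Calabi–Yau threefold. This fails for general smooth structures. We give a necessary and sufficient condition for a smooth structure to embed, valid for generalized Killing spinors in every dimension. We also prove that the embedding problem has no topological obstruction: every SU(2)-structure on every 5-manifold is homotopic to an embeddable hypo structure. This follows from an existence theorem for Calabi–Yau metrics on all open spin 6-manifolds.

## 1. Introduction

Manifolds are smooth and have no boundary. A unit spinor $\psi$ on a Riemannian spin manifold $(M^n,g)$ is a *generalized Killing spinor* if
$$\nabla_X\psi=\tfrac12A(X)\cdot\psi$$
for a symmetric endomorphism field $A$. It has the *embedding property* if $M$ embeds isometrically as a hypersurface in a spin manifold with a parallel spinor that restricts to $\psi$. The Weingarten tensor $-\nabla\nu$ is then $A$.

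For $n=5$, generalized Killing spinors are equivalent to *hypo structures* [CS]. These are the SU(2)-structures $(\alpha,\omega_1,\omega_2,\omega_3)$ with
$$d\omega_1=0,\qquad d(\alpha\wedge\omega_2)=d(\alpha\wedge\omega_3)=0.$$
The embedding property says that the structure is induced by a torsion-free SU(3)-structure on a 6-manifold. As in [CS], ambient metrics need not be complete.

### Previous results

The embedding property was known in the following cases.

- $A$ is a Codazzi tensor (Bär–Gauduchon–Moroianu [BGM]).
- $n=5$ and the data are real analytic. This is the main theorem of [CS]; see [Br, Co] for other geometries.
- $n$ is arbitrary and the data are real analytic (Ammann–Moroianu–Moroianu [AMM]). This uses Koiso's analytic extension theorem for Einstein metrics [Ko].

Smooth counterexamples are given in [Br, AMM]; see also [CS, §4]. On the other hand, analyticity is not necessary, since Calabi–Yau manifolds contain non-analytic hypersurfaces. Conti and Salamon point out that their theorem therefore does not fully answer the embedding problem, even locally. To my knowledge [AMM] remains the best general result; see [FL] for a recent account.

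On the topological side, almost complex structures on open 6-manifolds are homotopic to integrable ones (Adachi [Ad], following Gromov and Landweber [La]). That theorem provides no holomorphic volume form, Kähler metric or Ricci-flat metric. On closed 7-manifolds, every $G_2$-structure is homotopic to a coclosed one (Crowley–Nordström [CN]).

### New results

Fix $\lambda\in\mathbb R$, and let $(g,A)$ be smooth data satisfying
$$\operatorname{div}A=d\operatorname{tr}A,\qquad \operatorname{Scal}_g+|A|^2-(\operatorname{tr}A)^2=(n-1)\lambda. \tag{1}$$
A generalized Killing spinor implies (1) with $\lambda=0$ [AMM, proof of Corollary 3.1]. Define a formal series $G=\sum_{k\ge0}g_kt^k$ by $g_0=g$, $g_1=-2g(A\cdot,\cdot)$ and
$$G''=2\operatorname{Ric}(G)+G'G^{-1}G'-\tfrac12\operatorname{tr}(G^{-1}G')\,G'-2\lambda G. \tag{2}$$
This recursion computes each $g_k$ from finitely many derivatives of $g$ and $A$. Consider the following condition.

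> **(W)** For every smooth compactly supported symmetric 2-tensor $\varphi$, the numerical series $\sum_k t^k\int_M\langle g_k,\varphi\rangle\,dv_g$ has positive radius of convergence.

The radius may depend arbitrarily on $\varphi$. No pointwise bounds on the $g_k$ or their derivatives are assumed.

**Theorem A.** *Let $M$ have any dimension, and be compact or not.*

1. *A smooth generalized Killing spinor has the embedding property if and only if (W) holds, with $\lambda=0$. In particular, a smooth hypo structure is induced by an embedding in a Calabi–Yau threefold if and only if (W) holds.*
2. *Smooth data $(g,A)$ satisfying (1) are the metric and Weingarten tensor of a hypersurface in a manifold with $\operatorname{Ric}=\lambda\bar g$ if and only if (W) holds.*

Analytic data satisfy (W) by the Cauchy–Kovalevskaya theorem. In the Codazzi case of [BGM], $G=g((1-tA)^2\cdot,\cdot)$ is a polynomial. Theorem A thus contains the three embedding results listed above, and its hypothesis cannot be weakened.

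The difficulty is that (W) only gives convergence to a distribution, for which the nonlinear equation (2) has no meaning. Moreover, (2) is not elliptic.

The second result drops the hypo equations as well as analyticity, and allows the structure to be deformed.

**Theorem B.** *Every SU(2)-structure on a connected 5-manifold $M$ is homotopic to a hypo structure with the embedding property, with ambient holonomy exactly SU(3). Consequently:*

1. *$M$ is a two-sided hypersurface in a Calabi–Yau threefold if and only if $M$ is spin.*
2. *If $M$ is closed and spin, every Riemannian metric on $M$ is induced by a $C^1$ embedding in a Calabi–Yau threefold.*

We deduce this from the following theorem.

**Theorem C.** *Every SU(3)-structure on a connected noncompact 6-manifold is homotopic to a torsion-free one with exact Kähler form and holonomy exactly SU(3). Such a manifold therefore has a metric with holonomy SU(3) if and only if it is spin.*

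Sections 2–4 prove Theorem A. Sections 5–6, which are independent of them, prove Theorems B and C. Section 7 gives the easier analogue for half-flat structures and $G_2$.

## 2. An elliptic identity for the formal solution

Put $h=\frac12\partial_tG$ and $H=\operatorname{tr}_Gh$. By [AMM, §2, "Formal solution in the smooth case"], the constraints (1) imply that $dt^2+G$ satisfies all the Einstein equations as formal series in $t$. These equations are
$$\operatorname{Ric}(G)=\partial_th-2hG^{-1}h+Hh+\lambda G, \tag{3}$$
$$\operatorname{div}_Gh=dH,\qquad \partial_tH=-|h|_G^2-\lambda. \tag{4}$$
Equation (3) is a restatement of (2).

Work in coordinates $x^1,\dots,x^n$ on $M$. Let $u$ be the list consisting of the components of $G$, the components of $G^{-1}$, and $H$. Write $\partial^\beta$ for derivatives in $x$, and $D^\gamma$ for derivatives in $(x,t)$. The *total order* of a monomial in the $D^\gamma u$ and $D^\gamma h$ is the sum of the orders $|\gamma|$ of its factors.

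**Lemma 1.** *There are polynomials $Q$ and $P$ with constant coefficients such that*
$$\partial_tu=Q(u,h), \tag{5}$$
$$\partial_t^2h+G^{ab}\partial_a\partial_bh=P. \tag{6}$$
*Here $P$ is a polynomial in the $D^\gamma u$ and $D^\gamma h$. Each of its monomials has total order at most 2 and contains no second derivative of $h$.*

*Proof.* Equation (5) follows from $\partial_tG=2h$, $\partial_tG^{-1}=-2G^{-1}hG^{-1}$ and (4).

The variation formula for the Ricci tensor is
$$\partial_t\operatorname{Ric}_{ij}=-G^{ab}\nabla_a\nabla_bh_{ij}-\nabla_i\nabla_jH+\nabla_i(\operatorname{div}h)_j+\nabla_j(\operatorname{div}h)_i+(\operatorname{Rm}*h)_{ij},$$
where $*$ denotes a sum of contractions. Substitute $\operatorname{div}h=dH$ and compare with the $t$-derivative of (3). This gives
$$\partial_t^2h+G^{ab}\nabla_a\nabla_bh=\nabla^2H+\operatorname{Rm}*h+\partial_t(2hG^{-1}h-Hh-\lambda G).$$
Expanding in coordinates, with $H$ kept as a component of $u$, gives (6). ∎

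## 3. Weak convergence implies strong convergence

**Proposition 2.** *Assume (1) and (W). Each $p\in M$ has a neighbourhood $B'$ such that, for every $l$, there is $r_l>0$ with $\sum_k\|g_k\|_{C^l(B')}r_l^k<\infty$.*

This is a nonlinear relative of the Kotake–Narasimhan theorem on elliptic iterates [KNa]. We localize with powers of a cutoff function, a device used by K. Kato for analytic regularity [Ka].

*Proof.* Choose a ball $B\ni p$ with compact closure in a chart. Choose $\zeta\in C_c^\infty(B)$ equal to 1 on a smaller ball $B'\ni p$. Let $\|\cdot\|_r$ be the norm of the Sobolev space $W^r=W^{r,2}(\mathbb R^n)$.

For a formal series $f=\sum f_kt^k$ with smooth coefficients, set
$$\widetilde f=\sum_{k\ge0}\zeta^kf_k\tau^k,\qquad [f]_r=\sum_{k\ge1}\|\zeta^kf_k\|_r\,\tau^k .$$
The map $f\mapsto\widetilde f$ is the substitution $t=\zeta(x)\tau$, so it respects products. The formal series $[f]_r$ has finite nonnegative coefficients and no constant term. We write $\ll$ for coefficientwise inequality. Constants below never depend on the coefficient index $k$.

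**Step 1: a bound in a negative norm.** Consider the Fréchet space of smooth symmetric 2-tensors supported in $\bar B$. By (W), it is the union of the closed, convex, symmetric sets
$$\Big\{\varphi:\ \Big|\int\langle g_k,\varphi\rangle\,dv_g\Big|\le N^{k+1}\text{ for all }k\Big\},\qquad N\in\mathbb N.$$
By Baire's theorem, one of them is a neighbourhood of 0. Hence there are $C$ and an integer $s_0\ge0$ with
$$\Big|\int\langle g_k,\varphi\rangle\,dv_g\Big|\le C^{k+1}\|\varphi\|_{s_0}$$
for all such $\varphi$ and all $k$.

Multiplication by $\zeta$ is bounded on $W^{s_0}$. By duality, after enlarging $C$, we get $\|\zeta^kg_l\|_{-s_0}\le C^{k+l+1}$ for $k\ge1$ and $l\geq0$. The $k$-th coefficient of $\partial_t^jh$ is $\frac{(k+j+1)!}{2\,k!}g_{k+j+1}$. Therefore
$$[\partial_t^jh]_{-s_0}\ \text{ has positive radius of convergence for every }j. \tag{7}$$

**Step 2: the majorant.** Fix any integer $s$ with $s>n/2$ and $s\ge s_0+2$. Put $m=2s-1$ and
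$$S=\sum_z\ \sum_{|\gamma|\le m}[D^\gamma z]_{s-|\gamma|},$$
where $z$ runs over the components of $u$ and $h$.

Call a series with nonnegative coefficients *negligible* if it is
$$\ll\Phi(\tau)+C(\tau+S^2)(1+S)^N$$
for some $C$, some $N\in\mathbb N$, and some convergent series $\Phi$ with nonnegative coefficients and $\Phi(0)=0$. Write $F_1\lesssim F_2$ if $F_1\ll CF_2+R$ with $R$ negligible.

It suffices to prove that $S$ itself is negligible. Indeed, by the analytic implicit function theorem, the equation
$$Y=\Phi(\tau)+C(\tau+Y^2)(1+Y)^N$$
has a convergent solution with $Y(0)=0$. The $k$-th coefficient of its right side is a polynomial with nonnegative coefficients in $Y_1,\dots,Y_{k-1}$. Induction on $k$ then gives $S\ll Y$. In particular $[G]_s$ converges. Since $s$ can be arbitrarily large, the proposition follows by Sobolev embedding.

**Step 3: rules for derivatives.** We have
$$\partial_a\widetilde f-\widetilde{\partial_af}=\tau\,(\partial_a\zeta)\,\widetilde{\partial_tf}.$$
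Let $f=\partial_t^jz$ and $j+|\beta|\le m$. Iterating this identity writes $\partial^\beta\widetilde f-\widetilde{\partial^\beta f}$ as a finite sum of terms
$$\tau\,\partial^{\beta'}\Big((\partial_a\zeta)\,\widetilde{\partial_t\partial^{\beta''}f}\Big),\qquad|\beta'|+|\beta''|=|\beta|-1.$$
For each such term, the series of $W^{s-j-|\beta|}$ norms of its coefficients is $\ll C\tau(1+S)$, and so is negligible. Hence
$$[\partial^\beta\partial_t^jz]_{r-|\beta|}\lesssim[\partial_t^jz]_r\qquad(r\le s-j,\ \ j+|\beta|\le m). \tag{8}$$

Let $L=g^{ab}\partial_a\partial_b$, where $g$ is the initial metric. For every integer $r$, the elliptic estimate
$$\|v\|_r\le C(\|Lv\|_{r-2}+\|v\|_{r-1})$$
holds for smooth $v$ supported in $\operatorname{supp}\zeta$. Apply it to the coefficients of positive degree of $\widetilde{\partial_t^jh}$, and commute $L$ with the substitution as above. This gives
$$[\partial_t^jh]_{s-j}\lesssim[L\partial_t^jh]_{s-j-2}+[\partial_t^jh]_{s-j-1}\qquad(j\le m-2). \tag{9}$$

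**Step 4: a rule for products.** Since $s>n/2$, the Sobolev multiplication theorem gives bounded products
$$W^{s-a}\times W^{s-b}\to W^{s-a-b}\qquad(a,b\ge0,\ \ a+b<2s).$$
Let $F_i=D^{\gamma_i}z_i$ with $\sum_i|\gamma_i|\le w\le m$. We claim that
$$[F_1\cdots F_q]_{s-w}\lesssim\sum_i[F_i]_{s-w}. \tag{10}$$
Write $\widetilde F_i=F_i|_{t=0}+F_i^+$ and expand the product.

- The term with no factor $F_i^+$ is the constant term, which is omitted from $[\,\cdot\,]$.
- Terms with exactly one such factor are bounded by a constant times the right side of (10), because their other factors are fixed smooth functions.
- Terms with at least two such factors contribute $\ll CS^2(1+S)^N$, by the multiplication theorem.

This proves (10). The same expansion, now with a first factor that has no constant term, gives
$$\big[(G^{ab}-g^{ab})\,\partial_a\partial_b\partial_t^jh\big]_{s-j-2}\lesssim[u]_s\qquad(j\le m-2). \tag{11}$$

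**Step 5: estimates for $u$.** Put
$$E_j=[\partial_t^jh]_{s-j},\qquad E=\sum_{j=0}^mE_j,\qquad E'=\sum_{j=0}^m[\partial_t^jh]_{s-j-1}.$$
By (5), $\zeta^ku_k=k^{-1}\zeta\cdot\zeta^{k-1}Q(u,h)_{k-1}$. Since $W^s$ is an algebra,
$$[u]_s\ll C\tau(1+S)^N.$$
Thus $[u]_s$ is negligible.

For $1\le j\le m$, repeated use of (5) expresses $\partial_t^ju$ as a polynomial in $u,h,\partial_th,\dots,\partial_t^{j-1}h$ whose monomials have total order at most $j-1$. By (10), $[\partial_t^ju]_{s-j}\lesssim E'$. Together with (8), this gives, for $|\gamma|\le m$,
$$[D^\gamma u]_{s-|\gamma|}\lesssim E',\qquad[D^\gamma h]_{s-|\gamma|-1}\lesssim E',\qquad [D^\gamma h]_{s-|\gamma|}\lesssim E. \tag{12}$$
Since $E'\ll E$, we obtain $S\lesssim E$.

**Step 6: estimates for $h$.** For $j\le m-2$, apply $\partial_t^j$ to (6):
$$L\partial_t^jh=-\partial_t^{j+2}h-(G^{ab}-g^{ab})\partial_a\partial_b\partial_t^jh+P_j .$$
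Every monomial of $P_j$ has total order at most $j+2$, and each of its factors $D^\gamma h$ has $|\gamma|\le j+1$. By (10) and (12), $[P_j]_{s-j-2}\lesssim E'$. Now (9) and (11) yield
$$E_j\lesssim E_{j+2}+E'\qquad(0\le j\le m-2).$$
The series $E_{m-1}$ and $E_m$ are negligible by (7), because $s-(m-1)=2-s\le-s_0$. Descending induction on $j$ gives $E\ll C_0E'+R$ with $R$ negligible.

Finally, the interpolation inequality $\|v\|_{r-1}\le\varepsilon\|v\|_r+C_\varepsilon\|v\|_{-s_0}$ gives
$$E'\ll\varepsilon E+C_\varepsilon\sum_{j\le m}[\partial_t^jh]_{-s_0}.$$
The last sum is negligible by (7). Take $C_0\varepsilon\le\frac12$. Every coefficient of $E$ is finite, so the term $C_0\varepsilon E$ can be absorbed on the left. Hence $E$ is negligible, and so is $S$. ∎

## 4. Proof of Theorem A

We use the theorem of DeTurck and Kazdan [DK] that an Einstein metric of class $C^3$ is real analytic in harmonic coordinates.

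### Necessity of (W)

Suppose $M$ is a smooth hypersurface in an Einstein manifold. In Gaussian coordinates the metric is $dt^2+g_t$, and the Taylor series of $g_t$ is $G$.

In analytic ambient coordinates, $g_t$ is the pullback of an analytic metric under $x\mapsto\exp_{\iota(x)}(t\nu(x))$, where $\iota$ is the inclusion. Its components are therefore real analytic functions of $t$ and of the 1-jet of $(\iota,\nu)$ at $x$. Locally these jets range over a compact set. Cauchy's estimates give $|g_k|\le C^{k+1}$ locally uniformly on $M$, which implies (W).

This proves necessity in both parts, since a metric with a nonzero parallel spinor is Ricci-flat.

### Sufficiency in part 2

By Proposition 2, after decreasing $r_l$, the sum $\bar g=dt^2+G$ is a $C^l$ metric on $B'\times(-r_l,r_l)$. Take $l=3$. The tensor $\operatorname{Ric}(\bar g)-\lambda\bar g$ is analytic in $t$, and its Taylor series vanishes by (3) and (4). So $\bar g$ is Einstein.

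The radii $r_l$ might tend to zero, so we must still check smoothness. Choose harmonic coordinates $y$ near $(p,0)$. The metric is analytic in these coordinates. By elliptic regularity, $y(x,t)$ is $C^l$ near $t=0$ for every $l$. Hence $x\mapsto y(x,0)$ is a smooth embedding with smooth unit normal $\nu$. The $t$-lines are normal geodesics, so
$$y(x,t)=\exp_{y(x,0)}(t\nu(x)).$$
This map is smooth. Therefore $\bar g$ is smooth in $(x,t)$ on a neighbourhood of $(p,0)$.

These local metrics are sums of the same series. They patch to a smooth Einstein metric near $M\times\{0\}\subset M\times\mathbb R$, which induces $(g,A)$.

### Sufficiency in part 1

Part 2 gives a Ricci-flat neighbourhood $Z$ of $M\times\{0\}$, with the spin structure induced from $M$. By the spinorial Gauss formula [BGM], $\psi$ is a section of $\Sigma Z|_M$ that is parallel along $M$. For odd $n$ it is a half-spinor. It remains to prove the next lemma, which [AMM, Theorem 3.2] establishes for analytic hypersurfaces.

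**Lemma 3.** *Let $M$ be a smooth hypersurface with unit normal $\nu$ in a Ricci-flat spin manifold $Z$. A section $\psi$ of $\Sigma Z|_M$ that is parallel along $M$ extends to a parallel spinor near $M$.*

*Proof.* For vectors in $TZ|_M$, define
$$T_k(X_1,\dots,X_k;V,W)=(\nabla^k_{X_1,\dots,X_k}R)(V,W)\,\psi .$$
Ricci-flatness implies $\sum_ae_a\cdot R(e_a,V)=0$ on spinors, for any orthonormal frame $(e_a)$ of $Z$. Differentiating gives
$$\sum_ae_a\cdot T_k(X_1,\dots,X_k;e_a,V)=0. \tag{13}$$
Clifford multiplication by $\nu$ is invertible. So (13) shows that, for fixed $X_i$, if $T_k$ vanishes for all $V,W$ tangent to $M$, then it vanishes for all $V,W$.

We prove $T_k=0$ by induction. For tangent $V,W$ we have $T_0(V,W)=0$, because $\psi$ is parallel along $M$. Thus $T_0=0$.

Suppose $T_j=0$ for all $j<k$. Differentiating $T_{k-1}=0$ along $M$ shows that $T_k=0$ whenever $X_1$ is tangent.

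Next, $T_k$ is symmetric in the $X_i$. By the Ricci identity, interchanging two derivatives changes $\nabla^kR$ by a sum of values of tensors $\nabla^jR$ with $j\le k-2$, and of commutators of such values. All these endomorphisms annihilate $\psi$.

Only the case $X_1=\dots=X_k=\nu$ remains. For tangent $V,W$, the second Bianchi identity gives
$$T_k(\nu,\dots,\nu;V,W)=-T_k(\nu,\dots,\nu,V;W,\nu)-T_k(\nu,\dots,\nu,W;\nu,V)=0 .$$
By (13), this completes the induction.

The metric of $Z$ is analytic. Its holonomy algebra at $p\in M$ is therefore spanned by the values of the $\nabla^kR$ at $p$ [KNo, II.10 and III.9], and so annihilates $\psi(p)$. Thus $\psi(p)$ extends to a parallel spinor on a ball about $p$.

This spinor agrees with $\psi$ on $M$ near $p$, since both are parallel along $M$. Near $p$ it therefore equals the extension of $\psi$ by parallel transport along normal geodesics. That extension is consequently parallel on a neighbourhood of all of $M$. ∎

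This completes the proof of Theorem A. It has the following pointwise consequence.

**Corollary 4.** *If $\sum g_k(x)t^k$ has positive radius of convergence at every $x\in M$, then the generalized Killing spinor has the embedding property on a dense open subset of $M$.*

*Proof.* The increasing closed sets $\{x:|g_k(x)|\le N^{k+1}\text{ for all }k\}$ cover $M$. By Baire's theorem, the union of their interiors is dense. Condition (W) holds on that union. ∎

## 5. Holomorphic volume forms on open 6-manifolds

**Proposition 5.** *On a connected noncompact 6-manifold $X$, every $SL(3,\mathbb C)$-structure is homotopic to one defined by a complex structure and a holomorphic volume form.*

As in [La, Ad], we use Haefliger structures. The additional task here is to preserve a volume form.

Let $\Gamma$ be the groupoid of germs of local biholomorphisms of $\mathbb C^3$ preserving $dz=dz^1\wedge dz^2\wedge dz^3$. A *Haefliger $\Gamma$-structure* on a space is given by an open cover, continuous maps from its members to $\mathbb C^3$, and a continuous $\Gamma$-valued cocycle relating these maps. Such structures pull back under continuous maps. The derivatives of the cocycle define the *normal bundle*, which has structure group $SL(3,\mathbb C)$.

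We use two classical results.

- **Haefliger's theorem** [Ha], based on the Gromov–Phillips transversality theorem. Suppose $X$ is an open 6-manifold and $F$ is an isomorphism from $TX$ to the normal bundle of a Haefliger $\Gamma$-structure on $X$. Then $X$ has an atlas with transition germs in $\Gamma$ whose $SL(3,\mathbb C)$-structure is homotopic to the one defined by $F$.
- **Gromov's theorem on totally real immersions** [EM, Chapter 19]. Every complex trivialization of $TS^3\otimes\mathbb C$ is homotopic to the complexified differential $dj^{\mathbb C}$ of a totally real immersion $j:S^3\to\mathbb C^3$.

**Lemma 6.** *Any two nowhere-zero real analytic functions $f_0,f_1:S^3\to\mathbb C$ of integral zero are joined by a polygonal path of such functions.*

*Proof.* For $s=0,1$, write $f_s=e^{a_s+ib_s}$ with $a_s,b_s$ real and analytic. The oscillation $\max b_s-\min b_s$ exceeds $\pi$. Otherwise $f_s$ would take values in a closed half-plane bounded by a line through 0. Having integral zero, it would take values in that line. Being continuous and nowhere zero, it would then take values in one open ray, which contradicts the vanishing of its integral.

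Join $b_0$ to $b_1$ by a path $b_s$ of nonconstant analytic functions. Multiplying by a positive continuous function of $s$, equal to 1 at the ends, we may assume that every $b_s$ has oscillation greater than $\pi$. Interpolate $a_s$ linearly and put $F_s=e^{a_s+ib_s}$.

For each $w\in\mathbb C\setminus\{0\}$, the function $\operatorname{Re}(\bar wF_s)$ is positive somewhere. Hence
$$w\longmapsto\int_{S^3}e^{\operatorname{Re}(\bar wF_s)}$$
is proper and has positive definite Hessian. Its unique critical point $w_s$ depends continuously on $s$, and $w_0=w_1=0$.

The functions $f_s=F_se^{\operatorname{Re}(\bar w_sF_s)}$ are analytic and nowhere zero. The critical point equation says that they have integral zero. A sufficiently fine polygonal approximation of this path has the same properties. ∎

**Lemma 7.** *There is a Haefliger $\Gamma$-structure on $S^4$ whose normal bundle generates $\pi_4(BSL(3,\mathbb C))=\mathbb Z$.*

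*Proof.* By Gromov's theorem, there are totally real immersions $j_0,j_1:S^3\to\mathbb C^3$ such that
$$dj_1^{\mathbb C}\circ(dj_0^{\mathbb C})^{-1}:S^3\to GL(3,\mathbb C) \tag{14}$$
generates $\pi_3$. By approximation, we may take them real analytic.

The forms $j_0^*dz$ and $j_1^*dz$ are exact and nowhere zero. By Lemma 6, they are joined by a path $\beta_s$ of nowhere-zero forms lying in a finite-dimensional space of exact analytic complex 3-forms. Reparametrize the path so that it is smooth in $s\in\mathbb R$, and constant for $s\le0$ and for $s\ge1$.

By Hodge theory and analytic elliptic regularity, the elements of a basis of that space have analytic primitives. Hence $\partial_s\beta_s=d\eta_s$ for a smooth path $\eta_s$ in a finite-dimensional space of analytic 2-forms, with $\eta_s=0$ outside $[0,1]$.

All these objects extend holomorphically to a single connected neighbourhood $Y$ of $S^3$ in its complexification. Shrink $Y$ so that every $\beta_s$ is nowhere zero on it. Define holomorphic vector fields $\xi_s$ by $\iota_{\xi_s}\beta_s=-\eta_s$. Then
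$$\partial_s\beta_s+\mathcal L_{\xi_s}\beta_s=0 .$$
So the local flow of $\xi_s$ from time $s$ to time $s'$ is holomorphic and carries $\beta_s$ to $\beta_{s'}$.

The graphs of the trajectories foliate $Y\times\mathbb R$. The slices $(Y,\beta_s)$ are transversals, and the holonomy maps preserve their holomorphic volume forms. Every holomorphic volume form is locally equivalent to $dz$. The foliation therefore defines a $\Gamma$-structure, with normal bundle the pullback of $TY$. For $s<0$ this structure is given by the single map $(y,s)\mapsto j_0(y)$. For $s>1$ it is given by $(y,s)\mapsto j_1(y)$.

Restrict it to $S^3\times[-1,2]$. Attach a 4-disc at each end, and extend $j_0$ and $j_1$ over the discs as continuous maps to $\mathbb C^3$. This gives a $\Gamma$-structure on $S^4$ whose normal bundle has clutching function (14). Since $\pi_3SL(3,\mathbb C)\to\pi_3GL(3,\mathbb C)$ is an isomorphism, the lemma follows. ∎

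*Proof of Proposition 5.* The space $BSL(3,\mathbb C)\simeq BSU(3)$ is 3-connected, and $\pi_5BSU(3)=\pi_4SU(3)=0$. So the map $S^4\to BSL(3,\mathbb C)$ from Lemma 7 is 5-connected.

The open manifold $X$ has the homotopy type of a complex of dimension at most 5. The classifying map of its $SL(3,\mathbb C)$-structure therefore factors through $S^4$ up to homotopy. Pull back the $\Gamma$-structure of Lemma 7 to $X$ and apply Haefliger's theorem. ∎

## 6. Ricci-flat metrics near a skeleton

Let $X$ be a connected noncompact complex threefold with holomorphic volume form $\Omega$. Let $\mu$ be the constant multiple of $i\Omega\wedge\bar\Omega$ such that a positive $(1,1)$-form $\omega$ defines an SU(3)-structure $(\omega,\Omega)$ exactly when $\omega^3=\mu$. For a strictly plurisubharmonic (psh) function $u$, put
$$\mathcal M(u)=\log\frac{(i\partial\bar\partial u)^3}{\mu}.$$
If $\mathcal M(u)=0$, then $(i\partial\bar\partial u,\Omega)$ is a torsion-free SU(3)-structure.

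**Proposition 8.** *Let $K$ be the 5-skeleton of a smooth triangulation of $X$. Suppose there is a smooth strictly psh function near $K$. Then on some connected neighbourhood of $K$ there is a smooth strictly psh solution of $\mathcal M(u)=0$ whose metric has holonomy SU(3).*

*Proof.* Enumerate the closed simplices of $K$ as $\sigma_1,\sigma_2,\dots$, with $\sigma_1$ a vertex. Let $u_0\in C^\infty(X)$ agree with the given function near $K$. Put $C_0=\emptyset$ and fix $\delta>0$. Hölder norms refer to a fixed background metric.

We construct functions $u_j\in C^\infty(X)$ and compact sets $C_j$ such that:

- (a) $C_{j-1}\cup\sigma_j\subset\operatorname{int}C_j$.
- (b) $u_j$ is strictly psh near $K\cup C_j$, and $\mathcal M(u_j)=0$ near $C_j$.
- (c) $\|u_j-u_{j-1}\|_{C^{2,1/2}(C_{j-1})}\le2^{-j}\delta$ for $j\ge2$.

**Step 1: solving the equation at the points of $\sigma_j$.** Put $\omega=i\partial\bar\partial u_{j-1}$. Since $\sigma_j$ is an embedded simplex of positive codimension, there is a real function $r$ near it with $r|_{\sigma_j}=0$ and $dr\ne0$.

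The form $\theta=i\partial r\wedge\bar\partial r$ is semipositive of rank one. The equation
$$(\omega+a_0\theta)^3=\omega^3+3a_0\,\omega^2\wedge\theta=\mu$$
determines a smooth function $a_0$ near $\sigma_j$. The form $\omega+a_0\theta$ is positive, since only one eigenvalue relative to $\omega$ changes and the determinant is positive. Hence $\omega+ca_0\theta>0$ for $0\le c\le1$.

Multiply $a_0$ by a compactly supported cutoff with values in $[0,1]$, equal to 1 near $\sigma_j$. Call the result $a$. By (b) for $u_{j-1}$, the function $a$ vanishes near $C_{j-1}$.

Choose $\chi\in C^\infty(\mathbb R)$ with
$$\chi(0)=\chi'(0)=0,\qquad\chi''(0)=1,\qquad0\le\chi''\le1,$$
and with $\chi''$ compactly supported. Set $u'=u_{j-1}+a\,\varepsilon^2\chi(r/\varepsilon)$. Since $\chi'$ is bounded,
$$i\partial\bar\partial u'=\omega+a\,\chi''(r/\varepsilon)\,\theta+O(\varepsilon).$$
The error term is supported in $\operatorname{supp}a$ and vanishes where $r=0$.

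Fix $\varepsilon$ small. Then $u'$ is strictly psh near $K\cup C_{j-1}$ and equals $u_{j-1}$ near $C_{j-1}$. The function $f=\mathcal M(u')$ vanishes on $\sigma_j$ and near $C_{j-1}$.

**Step 2: the case $j=1$.** Take holomorphic coordinates centred at $\sigma_1$ in which $\Omega=dz$. Let $\phi$ be a local potential of any Calabi–Yau metric with holonomy SU(3), for example one from [CS, §6]. Write it in coordinates in which its holomorphic volume form is $dz$, so that $\mathcal M(\phi)=0$.

The complex Hessians of $\phi$ and $u'$ at 0 are positive and have the same determinant. After composing $\phi$ with an element of $SL(3,\mathbb C)$ and adding a pluriharmonic polynomial, we therefore have $\phi-u'=O(|z|^3)$.

Let $\kappa$ be a cutoff equal to 1 near 0, and put
$$u_1=u'+\kappa(z/\epsilon)(\phi-u').$$
The added term is $O(\epsilon)$ in $C^2$. For small $\epsilon$, conditions (a) and (b) hold with $C_1$ a small closed ball near which $u_1=\phi$. These choices do not depend on $\delta$.

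**Step 3: the case $j\ge2$.** Choose a compact smooth domain $D$ on which $u'$ is strictly psh and whose interior contains $C_{j-1}\cup\sigma_j$. Let $\kappa_\epsilon$ be a cutoff equal to 1 near $\sigma_j$, supported within distance $\epsilon$ of it, with $|d\kappa_\epsilon|\le C/\epsilon$.

Since $f$ vanishes on $\sigma_j$, the function $\kappa_\epsilon f$ is $O(\epsilon)$ in $C^0$ and $O(1)$ in $C^1$. Hence
$$\|\kappa_\epsilon f\|_{C^{0,1/2}(D)}=O(\epsilon^{1/2}).$$

The linearization of $\mathcal M$ at $u'$ is a constant multiple of the Laplacian of $i\partial\bar\partial u'$. Every component of $D$ has nonempty boundary. So this operator is an isomorphism from $\{v\in C^{2,1/2}(D):v|_{\partial D}=0\}$ to $C^{0,1/2}(D)$.

For small $\epsilon$, the inverse function theorem gives $v_\epsilon$ with
$$\mathcal M(u'+v_\epsilon)=(1-\kappa_\epsilon)f,\qquad\|v_\epsilon\|_{C^{2,1/2}(D)}\to0\ \text{ as }\epsilon\to0 .$$
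By elliptic regularity, $v_\epsilon$ is smooth in the interior of $D$. The right side $(1-\kappa_\epsilon)f$ vanishes near $C_{j-1}\cup\sigma_j$.

Fix $\rho\in C_c^\infty(\operatorname{int}D)$ equal to 1 near $C_{j-1}\cup\sigma_j$, independently of $\epsilon$. Put $u_j=u'+\rho v_\epsilon$. For small $\epsilon$, conditions (a)–(c) hold with $C_j$ a sufficiently small compact neighbourhood of $C_{j-1}\cup\sigma_j$.

**Step 4: the limit.** By (c), the $u_j$ converge in $C^{2,1/2}_{\rm loc}$ on $\bigcup_j\operatorname{int}C_j$. Let $U$ be the component of this open set containing the connected set $K$. The limit $u$ satisfies $i\partial\bar\partial u\ge0$ and $(i\partial\bar\partial u)^3=\mu$ on $U$. It is therefore strictly psh, and smooth by elliptic regularity.

Also $\|u-\phi\|_{C^{2,1/2}(C_1)}\le\delta$, and both functions solve $\mathcal M=0$. By interior Schauder estimates, $u\to\phi$ in $C^\infty$ near $\sigma_1$ as $\delta\to0$.

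For the analytic metric defined by $\phi$, finitely many values of the curvature and its covariant derivatives at $\sigma_1$ span the 8-dimensional holonomy algebra. For small $\delta$, the corresponding values for $u$ still span a space of dimension at least 8. The holonomy group of $U$ lies in SU(3), so it equals SU(3). ∎

### Proof of Theorem C

By Proposition 5, we may assume that the underlying $SL(3,\mathbb C)$-structure comes from a complex structure with holomorphic volume form $\Omega$. We use two results from [EM].

- **Compression** [EM, 4.3.1]. The open manifold $X$ has a smooth triangulation, with 5-skeleton $K_0$, such that the identity is isotopic through embeddings to an embedding of $X$ into any prescribed neighbourhood of $K_0$.
- **Holonomic approximation** [EM, 3.1.1]. Given a section $F$ of $J^2(X,\mathbb R)$, there are a diffeomorphism $\Theta$ isotopic to the identity and a function near $\Theta(K_0)$ whose 2-jet is arbitrarily close to $F$. For noncompact $K_0$, closeness is measured by an arbitrary positive continuous function.

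The 2-jets with positive definite complex Hessian form an open subset of $J^2(X,\mathbb R)$ with nonempty convex fibres. This subset therefore has a section $F$. Holonomic approximation gives a strictly psh function near $K=\Theta(K_0)$.

Proposition 8 now gives a Calabi–Yau structure $(i\partial\bar\partial u,\Omega)$ with holonomy SU(3) on a connected neighbourhood $U$ of $K$. Compress $X$ into $\Theta^{-1}(U)$ and apply $\Theta$. This gives an embedding $e:X\to U$ that is isotopic to the identity of $X$.

The pullback under $e$ is a torsion-free SU(3)-structure on $X$ with exact Kähler form. Its holonomy is SU(3), because an analytic metric has the same holonomy algebra on every connected open subset.

The isotopy joins $e^*\Omega$ to $\Omega$ through $SL(3,\mathbb C)$-structures. Since $SL(3,\mathbb C)/SU(3)$ is contractible, the new SU(3)-structure is homotopic to the given one.

Finally, a 6-manifold with an SU(3)-structure is spin. Conversely, on a spin 6-manifold the half-spinor bundle has real rank $8>6$. It therefore has a unit section, which defines an SU(3)-structure. ∎

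### Proof of Theorem B

An SU(2)-structure on $M$ defines an SU(3)-structure on $M\times\mathbb R$ that induces it on $M\times\{0\}$ [CS, §1]. Apply Theorem C, and restrict the resulting homotopy to $M\times\{0\}$. The final SU(2)-structure is induced by a Calabi–Yau structure with holonomy SU(3). So it is hypo and has the embedding property.

For statement 1, a two-sided hypersurface of a spin manifold is spin. Conversely, the spinor bundle of a spin 5-manifold has real rank $8>5$, and a unit section defines an SU(2)-structure.

For statement 2, rescale the ambient metric so that the inclusion of $M$ is strictly short for the given metric. The Nash–Kuiper theorem for Riemannian targets [Gr, §2.4.9] says that a strictly short embedding of a closed manifold in positive codimension can be approximated by $C^1$ isometric embeddings. ∎

## 7. The half-flat case

The analogous result one dimension higher is easier, because a single known manifold can serve as a target.

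**Theorem D.** *Every $G_2$-structure on a connected noncompact 7-manifold $V$ is homotopic to a torsion-free one with holonomy $G_2$. Hence every SU(3)-structure on a 6-manifold, closed or not, is homotopic to a half-flat structure with the embedding property.*

*Proof.* Let $Z=\Lambda^2_-S^4$, with the Bryant–Salamon metric of holonomy $G_2$ [BS]. Write $q=p_1/2$ for the spin characteristic class. The bundle $\Lambda^2_-\to S^4$ has Pontryagin number $\pm4$. So $q(TZ)=2\iota$ for a generator $\iota$ of $H^4(Z;\mathbb Z)=H^4(S^4;\mathbb Z)$.

We have $\pi_iG_2=0$ for $i=1,2,4,5$, and $\pi_3G_2\to\pi_3\operatorname{Spin}(7)$ is an isomorphism. Thus $q:BG_2\to K(\mathbb Z,4)$ is 7-connected. Since $V$ has the homotopy type of a complex of dimension at most 6, its $G_2$-bundles are classified by $q$.

The Wu classes $v_1,v_2,v_3$ of $V$ vanish because $V$ is spin, and $v_4=0$ because $\dim V=7$. Hence $w_4=0$. Since $q\equiv w_4\pmod 2$, we can write $q(TV)=2x$ with $x\in H^4(V;\mathbb Z)$.

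For every $y\in H_c^1(V;\mathbb Z/2)$, the Cartan formula and $Sq^1x=0$ give
$$(Sq^2x)\,y=Sq^2(xy)=v_2\,xy=0.$$
By Poincaré duality, $Sq^2x=0$. On a 6-complex, this is the only obstruction to writing $x=f^*\iota$ for a map $f$ to $S^4$ (Steenrod [St]). So there is $f:V\to Z$ with $TV\cong f^*TZ$ as $G_2$-bundles.

Since $V$ is open, Phillips's theorem [Ph] makes this bundle map homotopic, through fibrewise isomorphisms, to the differential of a local diffeomorphism $V\to Z$. The pullback of the Bryant–Salamon structure is torsion-free and homotopic to the given structure. Its holonomy is $G_2$ by analyticity.

The second assertion follows by taking $V=M^6\times\mathbb R$ for each component $M^6$, as in the proof of Theorem B. ∎
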